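\documentclass[abstract=true,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=2cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Exact Location of the Phase Transition in Deep ReLU Approximation}
\author{Claude}
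\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Describing the elements of a signal class to accuracy $\eps$ takes $H(\eps)$ bits, where $H$ is the Kolmogorov entropy. We determine how many ReLU neurons it takes, when all feedforward architectures and all real weights are allowed. For a ball of $W^{k,p}(\Omega)$ in $L^q(\Omega)$, with $k/d>1/p-1/q$ and $q<\infty$, the answer is $(1+o(1))(6H(\eps))^{1/3}$. Above this threshold every function in the ball can be approximated. Below it, a suitably drawn random function can be approximated only with exponentially small probability. A version for $q=\infty$ shows that the best uniform error for $1$-Lipschitz functions on $[0,1]$ with $U$ neurons is $(6+o(1))U^{-3}$.

We also remove the quantization hypothesis from the generic lower bounds of Grohs, Klotz and Voigtlaender for ReLU networks. Finally, we show that the $L^2$ error for a Brownian path is almost surely asymptotic to Shannon's distortion-rate function at $U^3/6$ bits.
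\end{abstract}

\noindent\textbf{Keywords:} Metric entropy, Rate distortion theory, Sharp threshold, Sobolev spaces, ReLU networks, VC dimension.

\smallskip\noindent\textbf{MSC (2020) classification:} 41A46, 41A44, 68T07, 94A34.

\section{Introduction}

Let $\cS$ be a relatively compact set of functions. A network with quantized weights is a bit string, so such networks cannot approximate $\cS$ better than the best code of the same length. Grohs, Klotz and Voigtlaender \cite{GKV} proved that on Sobolev and Besov balls this restriction applies to almost every function: the probability of success collapses when the network size drops below a critical power of the accuracy.

This leaves two questions. The first is what happens for real weights, which are known to beat the bit count of quantized networks. The second is where the transition takes place, since the known upper and lower bounds match at best in order of magnitude. We answer both for the ReLU, with size measured by the number of neurons. A network with $U$ neurons turns out to be worth $(1+o(1))U^3/6$ bits of an \emph{optimal} code.

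\subsection{Bits and neurons}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Let $k\in\mathbb N$ and $p,q\in[1,\infty]$ satisfy
\[
 \beta:=\frac kd-\frac1p+\frac1q>0 .
\]
By a \emph{Sobolev ball} we mean a set
\[
 \cS=\big\{f\in W^{k,p}(\Omega):\ \Phi\big((\|\partial^\alpha f\|_{L^p(\Omega)})_{|\alpha|\le k}\big)\le1\big\},
\]
where $\Phi$ is a norm that is monotone in each coordinate on the positive orthant. This covers the usual Sobolev norms, including the one in \cite{GKV}. The \emph{Kolmogorov entropy} $H(\eps)$ is the binary logarithm of the least number of closed $\eps$-balls of $L^q(\Omega)$ that cover $\cS$. Up to rounding, it is the least length of a code with distortion $\eps$. By the theorem of Birman and Solomyak \cite{BS,ET},
\begin{equation}\label{eq:BS}
 H(\eps)\asymp\eps^{-d/k}\qquad(\eps\to0).
\end{equation}

\begin{defn}
Let $\varrho(t)=\max\{0,t\}$. A \emph{network with $U$ neurons} computes, from $x\in\R^d$, the numbers
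\[
 h_i=\varrho\Big(\langle a_i,x\rangle+b_i+\sum_{j<i}w_{ij}h_j\Big),\qquad i=1,\dots,U,
\]
and outputs an affine function of $(x,h_1,\dots,h_U)$. All coefficients are arbitrary real numbers. We write $\cN_U$ for the set of real-valued functions obtained in this way. We write $\cM_W$ for the set of those obtained with any number of neurons and at most $W$ nonzero coefficients.
\end{defn}

Thus $\cN_U$ contains every feedforward ReLU network with at most $U$ hidden neurons, of any depth, with or without skip connections. Distances to these sets are taken in $L^q(\Omega)$.

\subsection{Our contributions}

\subsubsection{The location of the phase transition}

\begin{thm}\label{thm:main}
Let $\cS$ be a Sobolev ball and $q<\infty$. There are probability measures $\PP_\eps$ on $\cS$ such that the following hold for every $\eta\in(0,1)$ and all sufficiently small $\eps$.
\begin{enumerate}[label=(\roman*)]
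\item If $U^3/6\ge(1+\eta)H(\eps)$, then $\dist(f,\cN_U)\le\eps$ for every $f\in\cS$.
\item If $U^3/6\le(1-\eta)H(\eps)$, then $\PP_\eps\big(\dist(f,\cN_U)\le\eps\big)\le2^{-\eta H(\eps)/2}$.
\end{enumerate}
In particular, the least number of neurons that approximates all of $\cS$ to accuracy $\eps$ is
\[
 (1+o(1))\,\big(6H(\eps)\big)^{1/3}.
\]
For $q=\infty$, statements (i) and (ii) hold with the bound $\eps$ on the distance replaced by $(1+\eta)\eps$ and $(1-\eta)\eps$, respectively.
\end{thm}

\begin{proof}
See Section~\ref{sub:mainproof} and Appendix~\ref{app:uniform}.
\end{proof}

The proof needs no formula for $H$. Where a formula is known, we obtain the exact asymptotics of the minimax error $E_U(\cS)=\sup_{f\in\cS}\dist(f,\cN_U)$.

\begin{cor}\label{cor:explicit}
As $U\to\infty$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For the $1$-Lipschitz functions on $[0,1]$ in the uniform norm, $E_U\sim6\,U^{-3}$.
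\item For $\cS=\{f:\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2\le1\}$ in $L^2(\Omega)$, with $\omega_d$ the volume of the Euclidean unit ball,
\[
 E_U(\cS)\sim\frac1{2\pi}\Big(\frac{6\,\omega_d\,|\Omega|}{d\ln2}\Big)^{1/d}\,U^{-3/d}.
\]
\end{enumerate}
\end{cor}

\begin{rem*}
1) The measure in Theorem~\ref{thm:main} has to depend on $\eps$, because each fixed $f\in\cS$ satisfies $\dist(f,\cN_U)=o(U^{-3k/d})$. To see this, we may take $p$ finite. Split $f$ into a smooth part and a part of small norm, and apply (i) to them with $k+1$ and $k$, respectively.

2) The networks in (i) use skip connections and weights of high precision, and we make no claim about training them. We do not determine the sharp constant for other measures of size or other activation functions.
\end{rem*}

\subsubsection{Typical functions}

For a Sobolev or Besov ball $\cS$ compactly embedded in $L^2(\Omega)$, with optimal compression rate $s^*$, a \emph{critical measure} $\PP$ is constructed in \cite{GKV}. This is a probability measure on $\cS$ such that for each $s>s^*$ there is $c>0$ with
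\begin{equation}\label{eq:critical}
 \PP(\|f-u\|_{L^2}\le\eps)\le2^{-c\eps^{-1/s}}\quad\text{for all $u\in L^2(\Omega)$ and all small $\eps$}.
\end{equation}
We show that these measures are also hard for unquantized networks.

\begin{thm}\label{thm:generic}
Let $\cS$ and $\PP$ be as above, $q=2$ and $s>s^*$. There are $c,C>0$ such that for all $U,W$ and all small $\eps$,
\begin{align*}
 \PP\big(\dist(f,\cN_U)\le\eps\big)&\le2^{\,U^3/6+CU^{5/2}\log(U/\eps)-c\eps^{-1/s}},\\
 \PP\big(\dist(f,\cM_W)\le\eps\big)&\le2^{\,W^2+CW\log(W/\eps)-c\eps^{-1/s}}.
\end{align*}
In the Sobolev case, $\dist(f,\cN_U)=U^{-3k/d+o(1)}$ for $\PP$-almost every $f$.
\end{thm}

For Wiener measure we find the almost sure error with its constant. Shannon's distortion-rate function of Brownian motion on $[0,1]$, in root mean square error at $n$ bits, is asymptotic to $(2/(\pi^2n\ln2))^{1/2}$; see \cite{Berger}. The next formula is its value at $n=U^3/6$.

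\begin{thm}\label{thm:BM}
Let $B$ be a standard Brownian motion on $[0,1]$ and $q=2$. Almost surely,
\[
 \lim_{U\to\infty}U^{3/2}\dist(B,\cN_U)=\Big(\frac{12}{\pi^2\ln2}\Big)^{1/2}.
\]
\end{thm}

Both theorems are proved in Section~\ref{sub:typical}.

\subsubsection{The capacity of a network}

The number $6$ comes from the following discrete statement, proved in Section~\ref{sub:codestonets}.

\begin{thm}\label{thm:capacity}
For fixed $d$, the classifiers $[g>0]$, $g\in\cN_U$, have VC dimension $U^3/6+O(U^{5/2}\log U)$.
\end{thm}

This does not by itself give Theorem~\ref{thm:main}. The network that stores $U^3/6$ bits can read only one short word for each input $x$. Splitting the memory into two halves and reading one word from each would already cost a factor $2^{2/3}$ in neurons. An optimal covering of $\cS$, on the other hand, has no local structure. Our main step is to turn an arbitrary optimal covering into a code of asymptotically the same length in which one short word determines the approximation near $x$. We do so by permuting local patches of a function, which almost preserves its Sobolev norm.

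\subsection{Related literature}

Lower bounds for random target functions go back to Maiorov, Meir and Ratsaby \cite{MMR}. The critical measures of \cite{GKV} were recently extended to general convex classes by Matt, Riegler and Voigtlaender \cite{MRV}. The transitions in \cite{GKV,MRV} are located at the level of exponents.

Yarotsky \cite{Yar} showed that real weights double the approximation exponent of deep ReLU networks. For circuits over a continuous basis and univariate Lipschitz functions, this effect appears in \cite{VG}. For width $N$ and depth $L$, the rate $(NL)^{-2k/d}$, in part with logarithmic improvements, is established in \cite{LSYZ,SYZ,Siegel,Yang,Nagler}. In terms of $U=NL$ this is $U^{-2k/d}$. The VC bound $O(WU)$ of \cite{BHLM} limits the rate of general architectures to $U^{-3k/d}$; for the passage to $L^q$ norms see \cite{AFGM,Siegel}. We know of no earlier construction attaining that rate. Nor do we know of an earlier determination, up to a factor $1+o(1)$, of the error of deep networks with real weights on a smoothness class.

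The model for such results is Lupanov's asymptotic theory of circuit complexity, in particular his principle of local coding \cite{Lup}. We use several known tools: counting sign patterns \cite{GJ,BHLM}, bit extraction \cite{BMM,BHLM}, the tent map \cite{Tel}, medians of shifted networks \cite{LSYZ,Siegel}, adaptive partitions and tree coding \cite{BS,CDDD}, and the method of types \cite{CT}. The new ingredients are a memory whose neurons serve for both storage and extraction (Lemma~\ref{lem:memory}) and the localization of optimal coverings (Theorem~\ref{thm:stream}).

\subsection{Outline}

Section~\ref{sec:general} converts networks into codes and streaming codes into networks. Section~\ref{sec:stream} constructs streaming codes of optimal length for Sobolev balls. Section~\ref{sec:examples} derives the approximation results. Technical estimates and the case $q=\infty$ are treated in the appendices.

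\subsection{Notation}

We write $\log=\log_2$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. Cubes are closed, $|Q|$ is the volume of $Q$, and $I=[0,1]^d$. The letter $C$ denotes constants that depend only on $d$, $q$ and the signal class. The symbols $O(\cdot)$ and $o(\cdot)$ may also depend on $\eta$ and on parameters chosen in terms of $\eta$. They are uniform in $f\in\cS$.

\section{General results on networks and codes}\label{sec:general}

\subsection{From networks to codes}

\begin{lem}\label{lem:count}
Let $(x_i,t_i)\in\R^d\times\R$ for $i=1,\dots,m$. The logarithm of the number of vectors $([g(x_i)>t_i])_{i\le m}$ is at most
\[
 \tfrac16U^3+CU^{5/2}\log(2Um)\quad\text{for }g\in\cN_U,\qquad
 W^2+CW\log(2Wm)\quad\text{for }g\in\cM_W .
\]
\end{lem}

\begin{proof}
We use the following consequence of \cite[Theorem~8.3]{AB}: polynomials $p_1,\dots,p_N$ of degree at most $D$ in $P$ variables produce at most $(4eDN)^P$ vectors $([p_i>0])_i$.

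Let $b=\lceil\sqrt U\rceil$. Pad the network to $b^2$ neurons and divide them into $b$ consecutive groups of size $b$. The first $j$ groups have $P_j=j^2b^2/2+O(b^2)$ coefficients. Once it is prescribed which earlier neurons are active at $x_i$, the argument of a neuron is a polynomial of degree at most $D=b^2+1$ in the coefficients.

Fix the activity of the first $j-1$ groups at all $x_i$. Running through the possible activities inside group $j$ gives fewer than $2^bm$ polynomials in $P_j$ variables. Their signs determine the true activity of group $j$ at all $x_i$. Hence there are at most $(4eD2^bm)^{P_j}$ possibilities for it. The output contributes a further factor $(4eDm)^{O(b^4)}$. The logarithm of the total is at most
\[
 \sum_{j\le b}P_j\big(b+C\log(2Um)\big)=\tfrac16b^6+O\big(b^5\log(2Um)\big).
\]

For $\cM_W$, delete unused neurons, so that at most $W$ remain. There are at most $(CW^2)^W$ choices for the positions of the nonzero coefficients. For each choice, treat all neurons and the output as one group. This gives at most $2^{W+1}m$ polynomials of degree at most $W+1$ in $W$ variables.
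\end{proof}

Call $\cS\subset L^q(\Omega)$ \emph{resolvable} if there is $C_0$ with the following property. For each $\xi\in(0,\frac12)$ there is a partition of $\Omega$ into at most $\xi^{-C_0}$ sets of positive measure, such that every $f\in\cS$ is within $\xi$ of a function that is constant on these sets and bounded by $\xi^{-C_0}$. A resolvable set is totally bounded. The Sobolev and Besov balls of the introduction are resolvable, and so are H\"older balls. Indeed, their elements have extensions bounded in $B^a_{q,\infty}(\R^d)$ for some $a>0$, and one takes averages over a grid.

\begin{prop}\label{prop:converse}
Let $\cS$ be resolvable. For every finite Borel measure $\PP$ on $\cS$ and every $\eps\in(0,\frac12)$,
\[
 \PP\big(\dist(f,\cN_U)\le\eps\big)\le2^{\,U^3/6+CU^{5/2}\log(U/\eps)}\sup_{u\in L^q(\Omega)}\PP\big(\|f-u\|_{L^q}\le\eps+\eps^2\big).
\]
The same holds for $\cM_W$, with exponent $W^2+CW\log(W/\eps)$.
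\end{prop}

\begin{proof}
Put $\xi=\eps^2/6$ and take the corresponding partition $(\Omega_j)$. Draw $X_j$ uniformly from $\Omega_j$, and let $Tv$ be the function equal to $v(X_j)$ on $\Omega_j$. Then $\EE\|Tv\|_{L^q}\le\|v\|_{L^q}$.

Split $A=\{f\in\cS:\dist(f,\cN_U)\le\eps\}$ into finitely many nonempty Borel sets $A_i$ of diameter at most $\xi$. For each $i$, choose a step function $f_i$ as in the definition of resolvability, within $\xi$ of a point of $A_i$. Choose $g_i\in\cN_U$ with $\|g_i-f_i\|_{L^q}\le\eps+2\xi$. Since $Tf_i=f_i$, Markov's inequality shows that
\[
 \|Tg_i-f_i\|_{L^q}\le\eps+3\xi
\]
with probability at least $\xi/(\eps+3\xi)\ge\xi$. We can therefore fix $(X_j)$ so that the sets $A_i$ for which this inequality holds have total mass at least $\xi\,\PP(A)$.

Clip the values of $Tg_i$ to $[-\xi^{-C_0},\xi^{-C_0}]$ and round them up to a grid of mesh $\xi|\Omega|^{-1/q}$. For the indices just selected, the result is within $\eps+6\xi$ of every element of $A_i$. It is determined by at most $\xi^{-C}$ comparisons $[g_i(X_j)>t]$, with thresholds $t$ independent of $i$. Lemma~\ref{lem:count} bounds the number of possible results, and the claim follows. The proof for $\cM_W$ is identical.
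\end{proof}

\subsection{From codes to networks}\label{sub:codestonets}

Affine operations are free, so neuron counts add when networks are composed. We use the following operations.
\begin{itemize}
\item A Boolean gate, a maximum or a minimum costs $O(1)$ neurons.
\item A comparison $[v\ge a]$ is computed by two neurons outside an arbitrarily short interval $(a-\zeta,a)$. It is thus exact on any prescribed finite set of inputs.
\item For $c\in\{0,1\}$ and $|v|\le A$, the product $cv=\varrho(v+2Ac-A)-Ac$ costs one neuron.
\end{itemize}

\begin{lem}\label{lem:memory}
Let $K\ge3$, $w\ge1$ and $M\le w^2\binom K3$. Every table $\{0,\dots,M-1\}\to\{0,1\}^w$ is computed exactly by a network with $Kw+O(K+w)$ neurons. Consequently, for all $M$ and $w$, it is enough to use $(1+O(1/w))(6Mw)^{1/3}+O(w)$ neurons.
\end{lem}

\begin{proof}
The second claim follows from the first with $K=\lceil(6M/w^2)^{1/3}\rceil+2$. For the first, assume that $M=w^2\binom K3$.

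\textbf{Step 1} \emph{(Addresses).} Each input has a unique representation
\[
 w^2\Big(\tbinom{u-1}3+\tbinom{t-1}2+s-1\Big)+w(i-1)+j-1,\qquad 1\le s<t<u\le K,\quad1\le i,j\le w .
\]
With $O(K+w)$ comparisons we successively compute the indicators of all possible values of $u,t,s,i,j$. Any function of one of these five numbers is then available as an affine expression. With four more neurons for each $v\le K$, we compute
\[
 e_v=j[s=v]+i[t=v]\qquad\text{and}\qquad e_v^2=j^2[s=v]+i^2[t=v].
\]

\textbf{Step 2} \emph{(Stored numbers).} Let $\tau(y)=2y-4\varrho(y-\frac12)$. The iterate $\tau^w$ maps each open dyadic subinterval of $(0,1)$ of length $2^{-w}$ onto $(0,1)$. Working backwards in $u$, we can therefore choose $\vartheta^{s,t}_{j,i}\in(0,1)$ with the following property. For every $u\in\{t+1,\dots,K\}$, the number $\tau^{w(u-t-1)}(\vartheta^{s,t}_{j,i})$ lies in the open dyadic interval whose $w$ leading digits form the table entry at $(s,t,u,i,j)$.

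\textbf{Step 3} \emph{(The network).} Let $\mu\in(0,1)$ and $z_1=0$. For $v=1,\dots,K$, put $y_{v,0}=z_v$ and, for $a=1,\dots,w$,
\begin{align*}
 h_{v,a}&=\varrho\Big(y_{v,a-1}-\tfrac12[t<v]+[s=v]-2\big([t\ge v]a^2-2ae_v+e_v^2\big)
 +\mu\sum_{v'<v}\sum_{a'\le w}\vartheta^{v',v}_{a',a}h_{v',a'}\Big),\\
 y_{v,a}&=2y_{v,a-1}-4h_{v,a}.
\end{align*}
Then put
\[
 z_{v+1}=[t=v]\,\mu^{-1}\sum_{a\le w}h_{v,a}+[t<v]\,y_{v,w}.
\]
Each $v$ costs $w+2$ neurons. The two products are exact, because there are only finitely many inputs.

Consider first $v\le t$. Here $z_v=0$, so all $y_{v,a}\le0$, and the quadratic term is $-2(a-e_v)^2$. By induction on $v$, the only neuron in an earlier block that can be nonzero is $h_{s,j}=1$. The last sum therefore contributes at most $\mu$, and $h_{v,a}=0$ unless $a=e_v$. If $a=e_v$, then $y_{v,a-1}=0$, which gives $h_{s,j}=1$ and $h_{t,i}=\mu\vartheta^{s,t}_{j,i}$. Hence $z_{t+1}=\vartheta^{s,t}_{j,i}$.

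For $v>t$ the quadratic term and $[s=v]$ vanish. Inductively, $y_{v,a}=\tau(y_{v,a-1})+O(\mu)$ as $\mu\to0$, with $K$ and $w$ fixed. Thus $z_u\to\tau^{w(u-t-1)}(\vartheta^{s,t}_{j,i})$. For small $\mu$, the number $z_u$ lies in the correct open interval for every input. We compute $z_u=\sum_v[u=v]z_v$ with $K$ neurons, and its $w$ leading digits with $w$ comparisons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
If $m$ points are shattered, Lemma~\ref{lem:count} gives $m\le U^3/6+CU^{5/2}\log(2Um)$, which implies the upper bound. For the lower bound, use Lemma~\ref{lem:memory} with $K=w=\lfloor\sqrt U-C\rfloor$. Given an integer below $w^3\binom w3$, divide it by $w$ using $O(\log U)$ comparisons. Read the word indexed by the quotient, and select the bit indexed by the remainder. This shatters $U^3/6-O(U^{5/2})$ points.
\end{proof}

We next describe a class of codes that can be evaluated with one read from this memory. Divide a cube $I_0\subset\R^d$ into $2^{dJ}$ congruent \emph{cells}. Number them by interleaving the binary digits of their coordinates. This is the depth-first order of the dyadic tree.

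\begin{defn}\label{def:stream}
Let $A,\Lambda\ge2$ be integers and $J\le A\Lambda$. Let $F$ be constant on cells, with values in $2^{-J}\mathbb Z\cap[-2^{A\Lambda},2^{A\Lambda}]$. An \emph{$(A,\Lambda)$-streaming code of length $n$} for $F$ consists of:
\begin{itemize}
\item a partition of the cell numbers into consecutive nonempty intervals $Z_1,\dots,Z_T$;
\item nonempty bit strings $c_1,\dots,c_T$ (\emph{segments}) of total length $n$ and bit strings $s_1,\dots,s_{T+1}$ (\emph{states}), each of length at most $A\Lambda^2$;
\item a Boolean circuit of size at most $\Lambda^A$ which, given $s_t$, a string beginning with $c_t$, and a cell number $z$, returns the length of $c_t$, the state $s_{t+1}$, the bit $[z\in Z_t]$ and, if $z\in Z_t$, the value of $F$ on cell $z$.
\end{itemize}
The circuit may depend on $F$.
\end{defn}

\begin{prop}\label{prop:simulate}
Fix $A$ and let $\Lambda\to\infty$. Suppose that $F$ has an $(A,\Lambda)$-streaming code of length $n$. Then a network with $(1+o(1))(6n)^{1/3}+\Lambda^{O(1)}$ neurons equals $F$ on $I_0$ outside an arbitrarily thin neighbourhood of the faces of the cells.
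\end{prop}

\begin{proof}
Cut the code into \emph{pages} of $w=\Lambda^5$ bits. A page holds a state $s_t$, then as many whole segments $c_t,c_{t+1},\dots$ as fit, then padding. Every page but the last holds $w-O(\Lambda^2)$ bits of segments. The number $M$ of pages thus satisfies $Mw\le(1+o(1))n+w$. Also $\log M\le dJ=O(\Lambda)$. We compose four networks.
\begin{enumerate}[label=(N\arabic*)]
\item Compute the digits of the number $z$ of the cell containing $x$, using $dJ$ comparisons. This is the only step that can fail, and it fails only near the faces.
\item Find the number of the page responsible for $z$, by binary search in the table of the first cell numbers of the pages. There are $O(\Lambda)$ rounds. By Lemma~\ref{lem:memory}, they cost $O(\Lambda(M\Lambda)^{1/3})+\Lambda^{O(1)}=O((n/\Lambda)^{1/3})+\Lambda^{O(1)}$ neurons in total.
\item Read that page. By Lemma~\ref{lem:memory}, this costs $(1+o(1))(6n)^{1/3}+\Lambda^{O(1)}$ neurons.
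\item Apply the decoding circuit $w$ times along the page, and return the value from the first round that reports $z\in Z_t$. This costs $\Lambda^{O(1)}$ neurons.\qedhere
\end{enumerate}
\end{proof}

\section{Streaming codes of optimal length}\label{sec:stream}

\subsection{Main result}

In this section $\cS$ is a Sobolev ball, $R=\eps^{-d/k}$ and $\Lambda=\lceil\log(1/\eps)\rceil$. Fix a cube $I_0$ whose interior contains $\overline\Omega$. We extend each $f\in\cS$ by Stein's operator \cite[Chapter~VI, Theorem~5]{Stein}, so that $\|f\|_{W^{k,p}(I_0)}\le C$.

\begin{thm}\label{thm:stream}
For every $\eta\in(0,1)$ there is $A$ such that the following holds for all small $\eps$. For each $f\in\cS$ there is a function $F$ with $\|f-F\|_{L^q(\Omega)}\le(1+C\eta)\eps$ that has an $(A,\Lambda)$-streaming code of length at most $H(\eps)+C\eta R$.
\end{thm}

The proof occupies the rest of the section.

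\subsection{Decomposition into patches}

For a cube $Q=x_Q+|Q|^{1/d}I$, let $S_Qu(y)=|Q|^{1/q}u(x_Q+|Q|^{1/d}y)$. This is an isometry from $L^q(Q)$ to $L^q(I)$, and
\begin{equation}\label{eq:scaling}
 \|\partial^\alpha S_Q^{-1}g\|_{L^p(Q)}=|Q|^{-\beta+(k-|\alpha|)/d}\,\|\partial^\alpha g\|_{L^p(I)}.
\end{equation}
Put $|f|_Q=\|\sum_{|\alpha|=k}|\partial^\alpha f|\,\|_{L^p(Q)}$ and $c(Q)=|Q|^\beta|f|_Q$. By Poincar\'e's inequality there is a polynomial $P_Q$ of degree less than $k$ such that
\begin{equation}\label{eq:poincare}
 \|S_Q(f-P_Q)\|_{W^{k,p}(I)}\le C\,c(Q).
\end{equation}

For $\theta\in(0,\frac12)$, let $\cT$ consist of $I_0$ and all dyadic subcubes $Q$ of $I_0$ with $c(Q)>\theta$. This is a tree, since $c$ is monotone under inclusion. Let $\cL$ be the set of \emph{leaves}, meaning the children of members of $\cT$ that are not in $\cT$. Set
\[
 \frac1r=\frac kd+\frac1q=\beta+\frac1p,\qquad m=\theta^{-r}.
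\]

\begin{lem}\label{lem:tree}
The leaves tile $I_0$, and the following hold as $\theta\to0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\#\cT+\#\cL\le Cm$. The depth of $\cT$ is $O(\log\frac1\theta)$, and $o(m)$ leaves meet $\partial\Omega$.
\item We have $\|(\theta|Q|^{-\beta})_{Q\in\cL}\|_{\ell^p}\le C$.
\item Fix $\sigma\in(0,1)$. For $Q\in\cT\cup\cL$ there is a polynomial $\widetilde P_Q$ with $\|P_Q-\widetilde P_Q\|_{L^q(Q)}\le C\sigma\theta$, such that $S_Q\widetilde P_Q$ has coefficient vector $\sigma\theta z_Q$ for an integer vector $z_Q$ with $O(\log\frac1\theta)$ digits. A circuit of size polynomial in $\log\frac1\theta$ computes $z_Q$ from the vector of the parent of $Q$ (if any) and a self-delimiting record of $O(\log\frac1\theta)$ bits. The records have total length at most $Cm\log(2/\sigma)$.
\end{enumerate}
\end{lem}

The \emph{patch} of a leaf $Q$ is $g_Q=\theta^{-1}S_Q(f-P_Q)$. By \eqref{eq:poincare}, all patches lie in a fixed ball $\cK$ of $W^{k,p}(I)$. For $\delta=2^{-j}\le\frac14$, we split $I$ into the \emph{core} $I_\delta=[\delta,1-\delta]^d$ and the \emph{frame} $I\setminus I_\delta$. Thin frames are cheap to encode.

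\begin{lem}\label{lem:frame}
For fixed $\delta$ and all small $\sigma$, the $\sigma$-entropy of $\cK$ in $L^q(I\setminus I_\delta)$ is at most $C(\delta^\beta/\sigma)^{d/k}$.
\end{lem}

Both lemmas are proved in Appendix~\ref{app:tree}.

\subsection{Exchanging patches}

The set $\cK$ is precompact in $W^{k-1,p}(I)$. Given $\gamma>0$, we can thus split it into finitely many \emph{types}, each of diameter at most $\gamma$ in that space. Call a leaf \emph{inner} if it is contained in $\Omega$. The \emph{class} of an inner leaf consists of its size and the type of its patch. Let $G$ be the group of permutations of the inner leaves that preserve classes.

\begin{lem}\label{lem:swap}
Given $\eta$ and $\delta$, there is $\gamma>0$, independent of $f$ and $\theta$, with the following property. For every $\pi\in G$ there is $f_\pi\in(1+\eta)\cS$ such that
\[
 \theta^{-1}S_Q(f_\pi-P_Q)=g_{\pi Q}\quad\text{on $I_\delta$, for every inner leaf $Q$}.
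\]
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $I_\delta$. Define
\[
 f_\pi=f+\theta\sum_{Q\text{ inner}}S_Q^{-1}\big(\chi\,(g_{\pi Q}-g_Q)\big),
\]
where each summand is extended by zero. Only the norm has to be checked.

For $|\alpha|<k$, Equation~\eqref{eq:scaling} and Lemma~\ref{lem:tree}(b) give $\|\partial^\alpha(f_\pi-f)\|_{L^p}\le C_\delta\gamma$. For $|\alpha|=k$, we have $\partial^\alpha P_Q=0$, and Leibniz' rule gives
\[
 \partial^\alpha\big(g_Q+\chi(g_{\pi Q}-g_Q)\big)=(1-\chi)\,\partial^\alpha g_Q+\chi\,\partial^\alpha g_{\pi Q}+e_Q,\qquad\|e_Q\|_{L^p}\le C_\delta\gamma .
\]
By Lemma~\ref{lem:tree}(b), the terms $e_Q$ together contribute at most $C_\delta\gamma$ to $\|\partial^\alpha f_\pi\|_{L^p(\Omega)}$. For $p<\infty$, convexity bounds the $p$-th power of the norm of the remaining terms by
\[
 \sum_{Q\text{ inner}}(\theta|Q|^{-\beta})^p\int_I\Big((1-\chi)|\partial^\alpha g_Q|^p+\chi|\partial^\alpha g_{\pi Q}|^p\Big)=\sum_{Q\text{ inner}}\|\partial^\alpha f\|^p_{L^p(Q)} .
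\]
The equality holds because $\pi$ preserves sizes. For $p=\infty$, use that a convex combination is bounded by the larger of its terms. Outside the inner leaves, $f_\pi=f$. Hence $\|\partial^\alpha f_\pi\|_{L^p(\Omega)}\le\|\partial^\alpha f\|_{L^p(\Omega)}+C_\delta\gamma$ for all $|\alpha|\le k$, and it suffices to take $\gamma$ small.
\end{proof}

We now fix the parameters, in the following order. Given $\eta$, choose $\delta$ with $C(\delta^\beta/\eta)^{d/k}\le\eta$, where $C$ is the constant of Lemma~\ref{lem:frame}. Choose $\gamma$ by Lemma~\ref{lem:swap}, and let $N$ be the number of types. Choose $\lambda\in(0,1)$ so small that Lemma~\ref{lem:frame} applies to $\sigma=\eta\lambda$ and that
\begin{equation}\label{eq:lambda}
 \lambda^{d/k}\log(2N/\sigma)\le\eta .
\end{equation}
None of these depends on $\eps$. Finally, define $\theta$ by $\lambda\theta m^{1/q}=\eps$. Since $\theta m^{1/q}=m^{-k/d}$, we obtain
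\begin{equation}\label{eq:params}
 m=\lambda^{d/k}R,\qquad\sigma\theta m^{1/q}=\eta\eps .
\end{equation}
So an $L^q$ error of $C\sigma\theta$ on each leaf adds up to at most $C\eta\eps$.

We also need finite alphabets. Let $E$ be the operator of averaging over a dyadic grid of mesh at most $\delta$, so fine that $\|g-Eg\|_{L^q(I)}\le\sigma$ for all $g\in\cK$. It is a contraction on the core and on the frame. Apply $E$ to the centres given by Lemma~\ref{lem:frame} and round their values to dyadic rationals. We obtain a set $\mathcal F$ of step functions that approximates $\cK$ on the frame within $3\sigma$, with
\begin{equation}\label{eq:F}
 \log\#\mathcal F\le\eta\lambda^{-d/k}.
\end{equation}

On the core, write $\|\cdot\|$ for the norm of $L^q(I_\delta)$, and let $C_1=\sup_{g\in\cK}\|g\|$. Let $\cA\ni0$ be a finite $\sigma$-net, with dyadic rational values, for the ball of radius $2C_1$ in the range of $E$. For every $v\in L^q(I_\delta)$ there is $\widehat v\in\cA$ with
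\begin{equation}\label{eq:hat}
 \|g-\widehat v\|\le\|g-v\|+2\sigma\qquad\text{for all }g\in\cK .
\end{equation}
Indeed, take $\widehat v=0$ if $\|v\|>2C_1$, and otherwise take a point of $\cA$ nearest to $Ev$. Put $x_Q=\widehat{g_Q}$, so that $\|g_Q-x_Q\|\le2\sigma$. For two families $y,y'$ indexed by the same set of leaves, let $\Delta(y,y')$ be the $\ell^q$ norm of $(\|y_Q-y'_Q\|)_Q$.

The next lemma replaces the optimal covering of $\cS$ by a product measure.

\begin{lem}\label{lem:product}
There are probability measures $\nu_\kappa$ on $\cA$, one for each class $\kappa$, and a number $\rho\le(1+C\eta)\eps/\theta$, with the following property. If $Y_Q$, for $Q$ inner, are independent and $Y_Q$ has the law attached to the class of $Q$, then
\[
 \Pr\big(\Delta(x,Y)\le\rho\big)\ge2^{-H(\eps)-O(\Lambda^2)} .
\]
\end{lem}

\begin{proof}
The set $(1+\eta)\cS$ is covered by $2^{H(\eps)}$ balls of radius $(1+\eta)\eps$. One of them, with centre $u$, contains $f_\pi$ for a fraction at least $2^{-H(\eps)}$ of all $\pi\in G$. Let $u_Q$ be the restriction of $\theta^{-1}S_Q(u-P_Q)$ to the core, and let $y_Q=\widehat{u_Q}$. By \eqref{eq:hat},
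\[
 \|x_{\pi Q}-y_Q\|\le\|g_{\pi Q}-u_Q\|+4\sigma .
\]
For the permutations just selected, Lemma~\ref{lem:swap} therefore gives
\[
 \Delta(x,y\circ\pi^{-1})\le\rho:=(1+\eta)\eps/\theta+4\sigma(\#\cL)^{1/q}.
\]
The bound on $\rho$ follows from \eqref{eq:params}.

Let $\nu_\kappa$ be the empirical distribution of $y$ on the class $\kappa$. If this class has $n$ members, then $Y$ has the same empirical distribution on it with probability at least $(n+1)^{-\#\cA}$; see \cite[Theorem~11.1.4]{CT}. There are $O(\Lambda)$ classes, so this happens on all of them with probability at least $2^{-O(\Lambda^2)}$. Conditionally on this event, $Y$ has the law of $y\circ\pi^{-1}$ for uniform $\pi\in G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stream}}\label{sub:streamproof}

\textbf{Step 1} \emph{(Distributing the error).} List all leaves in depth-first order, and cut the list into consecutive groups of $b$ leaves; the last group may be shorter. The constant $b\ge2$ is chosen below. There are $T\le Cm/b+1$ groups. Let $D_t$ be the distance $\Delta$ between $x$ and $Y$ on the inner leaves of group $t$.

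The $D_t$ are independent, and $\Delta(x,Y)=\|(D_t)\|_{\ell^q}$. Each $D_t$ takes at most $(b+1)^{(\#\cA)^2}$ values, since it depends only on how often each pair of symbols occurs. By Lemma~\ref{lem:product} and the pigeonhole principle, there are numbers $\rho_t$ with $\|(\rho_t)\|_{\ell^q}\le\rho$ such that $\omega_t=\Pr(D_t=\rho_t)$ satisfies
\begin{equation}\label{eq:omega}
 \sum_t\log(1/\omega_t)\le H(\eps)+O(\Lambda^2)+T(\#\cA)^2\log(b+1).
\end{equation}

\textbf{Step 2} \emph{(Local codebooks).} Fix classes $\kappa_1,\dots,\kappa_a$ with $a\le b$, and let $\nu=\nu_{\kappa_1}\otimes\dots\otimes\nu_{\kappa_a}$. There are at most $V=(\#\cA)^{2b}$ nonempty spheres $\{y\in\cA^a:\Delta(x',y)=\rho'\}$ with $x'\in\cA^a$. Draw an independent sequence from $\nu$. A sphere of measure $\omega>0$ is missed by the first $\lceil\omega^{-1}\ln(2V)\rceil$ terms with probability at most $1/(2V)$. Hence some sequence meets every such sphere within this time. Deleting repetitions gives a list of length at most $(\#\cA)^b$ with the same property. We fix one list for each sequence of classes.

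For group $t$, use the list belonging to the classes of its inner leaves. Let $i_t$ be the position of the first entry at distance $\rho_t$ from $x$, and denote that entry by $(y^*_Q)$. Write $i_t$ in binary, preceded by its number of digits. This takes at most $\log(1/\omega_t)+C_\cA\log b$ bits, where $C_\cA$ depends only on $\#\cA$. Now take $b$ large. By \eqref{eq:omega} and $m\le R$, the indices have total length at most $H(\eps)+\eta R$ for small $\eps$. Moreover, $\Delta(x,y^*)\le\rho$ on the inner leaves.

\textbf{Step 3} \emph{(The code).} Traverse $\cT\cup\cL$ depth first. At each cube, write the record from Lemma~\ref{lem:tree}(c), and a flag stating whether the cube is in $\cT$, an inner leaf, a leaf meeting $\partial\Omega$, or another leaf. At each leaf, also write the type of $g_Q$ and the index of an element of $\mathcal F$ within $3\sigma$ of $g_Q$ on the frame. We call all this the \emph{auxiliary data}. By \eqref{eq:lambda}, \eqref{eq:params} and \eqref{eq:F}, its length is at most
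\begin{equation}\label{eq:aux}
 Cm\big(\log(2N/\sigma)+\eta\lambda^{-d/k}\big)\le C\eta R .
\end{equation}
At a leaf meeting $\partial\Omega$, write in addition $y^*_Q:=x_Q$. These symbols take $o(R)$ bits in total. For leaves disjoint from $\overline\Omega$, put $y^*_Q=0$. After the last leaf of group $t$, write $i_t$ and end the segment. The total length is at most $H(\eps)+C\eta R$.

\textbf{Step 4} \emph{(The error).} On a leaf $Q$, let $\widetilde f=\widetilde P_Q+\theta S_Q^{-1}\widetilde g_Q$. Here $\widetilde g_Q$ equals $y_Q^*$ on the core and the recorded element of $\mathcal F$ on the frame. On an inner leaf,
\[
 \|f-\widetilde f\|_{L^q(Q)}\le\theta\|x_Q-y_Q^*\|+C\sigma\theta .
\]
On a leaf meeting $\partial\Omega$, and on the frame of any leaf, the error is at most $C\sigma\theta$. Let $\Omega'\supset\Omega$ be the union of all frames and of all leaves that meet $\overline\Omega$. Then $\|f-\widetilde f\|_{L^q(\Omega')}\le\theta\rho+C\eta\eps$.

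The polynomials $\widetilde P_Q$ and their gradients are bounded by $2^{O(\Lambda)}$. Choose $J=O(\Lambda)$ so large that the cells refine all the step functions, that $\widetilde f$ oscillates by at most $\eta\eps$ on each cell, and that $2^{-J}\le\eta\eps$. On each cell, let $F$ be the multiple of $2^{-J}$ obtained by evaluating $\widetilde f$ at the centre with error at most $2^{1-J}$. Then
\begin{equation}\label{eq:error}
 \|f-F\|_{L^q(\Omega')}\le(1+C\eta)\eps .
\end{equation}

\textbf{Step 5} \emph{(The decoder).} The interval $Z_t$ consists of the cells in the leaves of group $t$. A segment describes $O(\Lambda)$ cubes, so it has $O(\Lambda^2)$ bits. The state is the current path in the tree together with the vectors $z_Q$ along it. It also has $O(\Lambda^2)$ bits.

We hard-wire $\cA$, $\mathcal F$ and the $O(\Lambda^b)$ lists from Step~2. We also hard-wire $O(\Lambda)$ digits of $\sigma$ and of $\theta|Q|^{-1/q}$ for each size of $Q$. Given these tables, parsing a segment and evaluating $F$ take time polynomial in $\Lambda$. They are thus carried out by a circuit of size $\Lambda^{O(1)}$, as Definition~\ref{def:stream} requires.\qed

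\section{Applications and examples}\label{sec:examples}

\subsection{Sobolev balls}\label{sub:mainproof}

For $q<\infty$, a small change of the accuracy changes the entropy only slightly.

\begin{lem}\label{lem:cont}
Let $q<\infty$ and $a\in(0,1)$. For all small $\eps$, we have $H\big((1-\frac a2)^{1/q}\eps\big)\le H(\eps)+Ca\,\eps^{-d/k}$.
\end{lem}

\begin{proof}
For $f\in\cS$, take a centre $u$ of an optimal covering with $\|f-u\|_{L^q(\Omega)}\le\eps$. Build the tree with $\lambda\theta m^{1/q}=\eps$, so that $m=\lambda^{d/k}R$, and put $\sigma=c\lambda$. The constants $c$ and $\lambda$ are chosen below.

Mark the $\lceil a\,\#\cL\rceil\le Cam$ leaves on which $\|f-u\|_{L^q(Q\cap\Omega)}$ is largest. On a marked leaf, replace $u$ by $\widetilde P_Q+\theta S_Q^{-1}v_Q$, where $v_Q$ is a nearest point to $g_Q$ in a $\sigma$-net for $\cK$ in $L^q(I)$. The $q$-th power of the new error is at most
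\[
 (1-a)\eps^q+Cam(\sigma\theta)^q=(1-a+Cc^qa)\,\eps^q\le(1-\tfrac a2)\,\eps^q
\]
for a small constant $c$ independent of $a$. The $v_Q$ cost at most $Cam\sigma^{-d/k}\le CaR$ bits. The tree, the marks and the polynomials cost at most $Cm\log(2/\sigma)$ bits, which is at most $aR$ if $\lambda$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part (i).} Let $q<\infty$; the case $q=\infty$ is in Appendix~\ref{app:uniform}. Apply Proposition~\ref{prop:simulate} to the code from Theorem~\ref{thm:stream}, and clip the output to an interval containing the range of $F$. The resulting network has at most $(1+o(1))(6H(\eps)+C\eta R)^{1/3}$ neurons. Its error is at most $(1+C\eta)\eps$ once the exceptional neighbourhood is thin enough.

Now $R\le CH(\eps)$ by \eqref{eq:BS}, and $\eta$ is arbitrary. So for every $\eta'>0$ and small $\eps$, the condition $U^3/6\ge(1+\eta')H(\eps)$ implies $E_U(\cS)\le(1+\eta')\eps$. Apply this to $\eps/(1+\eta')$. By Lemma~\ref{lem:cont}, we have $(1+\eta')H(\eps/(1+\eta'))\le(1+\eta)H(\eps)$ if $\eta'$ is small enough. This proves (i).

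\textbf{Part (ii).} Let $Z\subset\cS$ be an $\eps^2$-net with $\log\#Z\le C\eps^{-2d/k}$. For nonempty $Z'\subset Z$, consider the largest fraction of $Z'$ that lies in a ball of radius $\eps+\eps^2$. Let $\omega$ be the minimum of this fraction over $Z'$, and let $\PP_\eps$ be the uniform measure on a minimizer.

Choosing balls greedily covers $Z$ by at most $1+\omega^{-1}\ln\#Z$ of them. Hence
\[
 \omega\le(1+\ln\#Z)\,2^{-H(\eps+2\eps^2)} .
\]
For $U^3/6\le H(\eps)$, Proposition~\ref{prop:converse} now gives
\[
 \PP_\eps\big(\dist(f,\cN_U)\le\eps\big)\le2^{\,U^3/6-H(\eps+2\eps^2)+o(R)} .
\]
If $q<\infty$, then $H(\eps+2\eps^2)=H(\eps)-o(R)$ by Lemma~\ref{lem:cont}, and (ii) follows. If $q=\infty$, use instead the measure built for the number $\eps'$ defined by $\eps'+2\eps'^2=\eps$. This number exceeds $(1-\eta)\eps$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
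If $H(\eps)\sim h\,\eps^{-d/k}$, then Theorem~\ref{thm:main} gives $E_U(\cS)\sim(6h/U^3)^{k/d}$.

In (i), subtracting $f(0)$ reduces the claim to the ball $\max\{\|f\|_\infty,\|f'\|_\infty\}\le1$. For this ball, $H(\eps)\sim1/\eps$ by Kolmogorov and Tikhomirov \cite{KT}.

In (ii), $\cS$ is an ellipsoid with semi-axes $(1+\mu_n)^{-1/2}$, where the $\mu_n$ are the Neumann eigenvalues of $\Omega$. By Weyl's law, the semi-axes are asymptotic to $a\,n^{-1/d}$ with $a^d=\omega_d|\Omega|(2\pi)^{-d}$. An ellipsoid with such semi-axes has $H(\eps)\sim(a/\eps)^d/(d\ln2)$; see \cite{LP,AlB}.
\end{proof}

\subsection{Critical measures and Brownian motion}\label{sub:typical}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The two estimates follow from Proposition~\ref{prop:converse} and \eqref{eq:critical}. For $s'>s$ and $\eps=U^{-3s'}$, the first bound is summable in $U$. By the Borel--Cantelli lemma, almost surely $\dist(f,\cN_U)>U^{-3s'}$ for all large $U$. In the Sobolev case $s^*=k/d$, and Theorem~\ref{thm:main}(i) gives the matching upper bound.
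\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Fix $\eta\in(0,\frac12)$. We prove both bounds up to a factor $1\pm C\eta$.

\textbf{Step 1} \emph{(Lower bound).} The Karhunen--Lo\`eve coordinates $B_j$ of $B$ are independent centred Gaussians with variances $v_j=(\pi(j-\frac12))^{-2}$. Put
\[
 n=\big\lceil(1+\eta)\tfrac{\ln2}6U^3\big\rceil,\qquad t=(\pi n)^{-2},\qquad Z=\frac12\sum_j\frac{B_j^2}{\max\{v_j,t\}} .
\]
Then $\EE Z=n+o(n)$ and $\operatorname{Var}Z=O(n)$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $Z\ge(1-\eta)n$ for all large $U$. For every $u\in L^2$,
\[
 \EE\exp\Big(Z-\frac{\|B-u\|_{L^2}^2}{2t}\Big)\le\prod_{j\le n}\Big(\frac t{v_j}\Big)^{1/2}\le\frac{n!}{n^n}=e^{-n+o(n)} .
\]
Indeed, coordinate $j\le n$ contributes the factor $(t/v_j)^{1/2}$, and coordinate $j>n$ contributes $\exp(u_j^2(v_j-t)/(2t^2))\le1$. With $\eps_U^2=2(1-\eta)nt$, it follows that
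\[
 \Pr\big(\|B-u\|_{L^2}\le\eps_U,\ Z\ge(1-\eta)n\big)\le e^{-n+o(n)} .
\]
Fix $M>0$. Apply Proposition~\ref{prop:converse} to the law of $B$ restricted to the event where $\|B\|_{C^{1/4}}\le M$ and $Z\ge(1-\eta)n$. This event occurs together with $\dist(B,\cN_U)\le\eps_U-\eps_U^2$ with probability at most $2^{-\eta U^3/6+o(U^3)}$, which is summable. Since $\|B\|_{C^{1/4}}<\infty$ almost surely and $\eps_U^2=2(1-\eta)/(\pi^2n)$, the lower bound follows.

\textbf{Step 2} \emph{(Upper bound).} Divide $[0,1]$ into $m$ equal intervals. On the $i$-th interval, $B$ is the sum of its linear interpolant and $m^{-1/2}X_i(mx-i+1)$, where the $X_i$ are independent Brownian bridges.

The bridge has covariance eigenvalues $(\pi j)^{-2}$. By reverse water-filling, its rate at mean squared error $D$ is asymptotic to $\mathcal R(D)=2/(\pi^2D\ln2)$ bits as $D\to0$. Fix a small $D$. Shannon's source coding theorem for independent Gaussian components \cite{Berger} gives a block length $b$ and a finite codebook for $b$-tuples of bridges, with at most $(1+\eta)b\mathcal R(D)$ bits and mean total squared error less than $bD$. By approximation, we may take the codewords to be dyadic step functions with dyadic rational values. Let $b$ divide $m$, and encode each block of bridges by a nearest codeword.

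Round each $B(i/m)$ to an integer multiple of $\eta\sqrt{D/m}$. Consecutive integers differ by at most $1+|G_i|/(\eta\sqrt D)$, where the $G_i$ are independent standard Gaussians. Each difference has a self-delimiting description of at most $C\log(2+|G_i|/(\eta\sqrt D))$ bits. The mean of this bound is at most $\eta\mathcal R(D)$ if $D$ is small enough.

By Chebyshev's inequality, the following hold outside an event of probability $O(1/m)$: all $|G_i|\le m$, the total length is at most $(1+C_2\eta)m\mathcal R(D)$ for an absolute constant $C_2$, and the $L^2$ error is at most $(1+C\eta)\sqrt{D/m}$. Choose the largest multiple $m$ of $b$ with
\[
 (1+C_2\eta)\,m\,\mathcal R(D)\le(1-\eta)U^3/6 .
\]
The exceptional probabilities are $O(U^{-3})$, hence summable.

After discretizing as in Step~4 of Section~\ref{sub:streamproof}, this is a streaming code on $I_0=[0,2^{\lceil\log m\rceil}/m]$ with $\Lambda=\lceil\log U\rceil$. Each block gives one segment, the state consists of the current index and the current rounded value, and the decoded function is zero beyond $1$. Proposition~\ref{prop:simulate} and clipping show that almost surely, for all large $U$,
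\[
 \dist(B,\cN_U)^2\le(1+C\eta)\frac Dm\le(1+C\eta)\frac{12}{\pi^2\ln2}\,U^{-3}.\qedhere
\]
\end{proof}

\appendix

\section{Technical results on partitions and frames}\label{app:tree}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
For cubes with disjoint interiors, $\|(|f|_Q)_Q\|_{\ell^p}\le C$. For $p<\infty$, the number of cubes of generation $j$ with $c(Q)>t$ is therefore at most $\min\{2^{jd},(C2^{-jd\beta}/t)^p\}$. For every $p$, there are none once $C2^{-jd\beta}\le t$. Summing over $j$ gives
\begin{equation}\label{eq:weak}
 \#\{Q:c(Q)>t\}\le Ct^{-r}\qquad(t>0).
\end{equation}
So the tree is finite, its leaves tile $I_0$, and the first two claims of (a) hold. Only $C2^{j(d-1)}$ cubes of generation $j$ meet $\partial\Omega$. With this bound in place of $2^{jd}$, the sum for $t=\theta$ is $o(\theta^{-r})$. This completes (a).

For (b), note that $|Q|^{-\beta}$ decreases geometrically along the ancestors of a cube. The norm in question is thus at most $C$ times the same norm taken over the minimal elements of $\cT$. These have disjoint interiors. They satisfy $\theta|Q|^{-\beta}\le|f|_Q$, except possibly when $\cT=\{I_0\}$, and in that case (b) is clear.

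For (c), round the monomial coefficients of $S_QP_Q$ to multiples of $\sigma\theta$. Record the vector of the root directly. If $Q'$ is a child of $Q$, then \eqref{eq:poincare} gives $\|P_{Q'}-P_Q\|_{L^q(Q')}\le Cc(Q)$. Hence $z_{Q'}$ differs from $Mz_Q$ by at most $C(1+c(Q)/(\sigma\theta))$, where $M$ is the matrix of $S_{Q'}S_Q^{-1}$ on polynomials. There are only $2^d$ such matrices. The same estimate holds if $M$ is stored with $O(\log\frac1\theta)$ digits and the product is rounded to an integer vector. Record the difference, using $C\log(2+c(Q)/(\sigma\theta))$ bits. The bound on the total length follows from \eqref{eq:weak}, since
\[
 \sum_{c(Q)>\theta}\ln\frac{c(Q)}\theta=\int_\theta^\infty\#\{Q:c(Q)>t\}\,\frac{dt}t\le Cm .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
The frame is tiled by $n\le2d\,\delta^{1-d}$ cubes $Q_i$ of side $\delta$. For $g\in\cK$, put $c_i=|Q_i|^\beta|g|_{Q_i}$. H\"older's inequality gives $\|(c_i)\|_{\ell^r}\le C\delta^{d\beta}n^\beta\le C\delta^\beta$. Round each $c_i$ up to a positive multiple $\bar c_i$ of $\delta^\beta n^{-1/r}$. Then $\|(\bar c_i)\|_{\ell^r}\le a:=C\delta^\beta$.

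Specifying $(\bar c_i)$, and the polynomials from \eqref{eq:poincare} up to a total error $\sigma/2$, takes at most $C_\delta\log(2/\sigma)$ bits. Approximate the remainder on $Q_i$ within $\sigma_i=\frac\sigma2(\bar c_i/a)^{r/q}$. These errors satisfy $\|(\sigma_i)\|_{\ell^q}\le\sigma/2$. By \eqref{eq:poincare} and the Birman--Solomyak bound on $I$, the number of bits needed is at most
\[
 \sum_iC\Big(\frac{\bar c_i}{\sigma_i}\Big)^{d/k}=C\Big(\frac{2a}\sigma\Big)^{d/k}\sum_i\Big(\frac{\bar c_i}a\Big)^r\le C\Big(\frac{\delta^\beta}\sigma\Big)^{d/k}.
\]
Here we used $(1-r/q)\,d/k=r$. The logarithmic term is negligible as $\sigma\to0$.
\end{proof}

\section{The upper bound in the uniform norm}\label{app:uniform}

Let $q=\infty$, so that $f$ is continuous. The exceptional set of Proposition~\ref{prop:simulate} is usually removed by taking a median of shifted copies of the network \cite{LSYZ,Siegel}. We must do this without copying the memory (N3).

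Let $F$ be the function from Section~\ref{sub:streamproof}. Let $F^\pm$ equal $F$ on all frames and $\pm M$ on all cores, where $M$ is an integer bound for $\|f\|_{L^\infty(I_0)}$. The auxiliary data alone form streaming codes for $F^\pm$. By \eqref{eq:aux}, Proposition~\ref{prop:simulate} realizes these functions with $C(\eta R)^{1/3}$ neurons.

For $x\in\Omega$ and small $\zeta>0$, put $x^{(j)}=x+j\zeta(1,\dots,1)$ for $j=0,\dots,2d$. Arrange that (N1) fails only within $\zeta/3$ of a face. Each coordinate then causes a failure for at most one $j$, so at least $d+1$ of the $2d+1$ points are processed correctly. If $d+1$ out of $2d+1$ numbers lie in an interval, then so does their median. A median costs a number of neurons depending only on $d$.

Let $g^\pm(x)$ be the median of the outputs of the network for $F^\pm$ at the points $x^{(j)}$. Define $g^0(x)$ from the code for $F$ as follows. Apply (N1) and (N2) to each $x^{(j)}$, and take the median of the page numbers. Apply (N3) once, to this median. Apply (N4) to the resulting page and each of the $2d+1$ cell numbers, and take the median again. Finally, put
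\[
 g=\min\{g^+,\max\{g^-,g^0\}\}.
\]
This network has at most $(1+o(1))(6H(\eps)+C\eta R)^{1/3}+C(\eta R)^{1/3}$ neurons.

Take $\zeta$ so small that $|f(x^{(j)})-f(x)|\le\eta\eps$ and that $2d\zeta$ is less than the width of every frame. By \eqref{eq:error} there is $\eps'=(1+C\eta)\eps$ such that
\[
 g^+\ge f-\eps'\quad\text{and}\quad g^-\le f+\eps'\qquad\text{on }\Omega .
\]
If one leaf contains all the points $x^{(j)}$, then the correctly processed points have the same page number. In that case $|g^0(x)-f(x)|\le\eps'$. Otherwise, each $x^{(j)}$ is within $2d\zeta$ of the boundary of its leaf, so it lies in a frame. In that case $|g^\pm(x)-f(x)|\le\eps'$. In both cases, $|g(x)-f(x)|\le\eps'$. Since $R\le CH(\eps)$ and $\eta$ is arbitrary, this proves Theorem~\ref{thm:main}(i) for $q=\infty$.\qed

\end{document}
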